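# Maximal hypersensitivity to perturbation in the quantum kicked top

Claude

*Autonomous unpublished manuscript*

## Abstract

The $2^n$ vectors produced by $n$ randomly perturbed steps of the quantum kicked top have been conjectured to become distributed like random vectors when the initial state lies in a chaotic region. We prove this for both perturbations originally considered, with a number of steps polynomial in the Hilbert-space dimension $D$. The parameters must satisfy a Diophantine condition, which holds for almost all values and for all nonzero rational values. We also determine exactly, in every dimension, the information-entropy trade-off for random vectors, which is the largest that any ensemble can have. The top attains it to any prescribed accuracy, so that about $D$ bits are needed to halve its entropy. The results hold for every initial state. The regular behavior observed near an elliptic fixed point is therefore a transient.

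## I. INTRODUCTION

A randomly perturbed system is hypersensitive to perturbation if reducing its entropy requires far more information about the perturbation than the reduction obtained. Schack, D'Ariano, and Caves [1] gave numerical evidence for this property in the kicked top. The vectors evolving from a chaotic initial state resembled random vectors, while those evolving from a regular one stayed in a few dimensions. All perturbation histories could be examined for only 12 steps. As those authors pointed out, sampling at later times cannot exclude clustering, and they left the randomness of the full set of vectors as a conjecture.

Later work on hypersensitivity [2–4] compared numerical data with a model in which random vectors are grouped into spheres. That model was not proved optimal. The optimization is a case of a variational problem from quantum data compression [5], which Devetak and Berger [6] solved for $D=2$. Bennett *et al.* [7] proved a lower bound of order $D$ for a related compression task.

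General results on random products of unitaries [8,9] do not give the dependence on $D$ needed here, and neither does Hilbert-space ergodicity of aperiodic drives [10]. Random twists of a large spin have been studied numerically [11] and through a Brownian model with random axes [12]. We know of no earlier bound, with explicit dependence on $D$, for the two fixed Floquet operators of the perturbed top.

In this paper we prove the conjecture of Ref. [1] in a stronger form. After polynomially many steps, from any initial state, the top is as hard to track as any ensemble in $D$ dimensions can be, up to an arbitrarily small error. The parameters used in Ref. [1] are covered. To make this statement precise, we solve the optimization problem for random vectors in all dimensions.

The dynamical proof makes quantitative a familiar controllability criterion, that of a connected graph of nondegenerate transitions [13]. It uses Kassabov's method of angles between invariant subspaces [14]. Passing from a spectral gap to moments and then to large deviations is standard in the theory of designs [15,16].

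Section II describes the top and Section III the perturbations. Section IV gives the trade-off for random vectors. Section V contains the results for the top, and Section VI discusses their thermodynamic meaning and their limits. Two appendices supply the supporting proofs.

## II. THE KICKED TOP

The Floquet operator is

$$U_k=\exp(-ikJ_x^2/2J)\exp(-i\pi J_z/2).\tag{2.1}$$

As in Ref. [1], the spin $J\ge3/2$ is half-integer. We work in the eigenspace $\mathcal H$ with eigenvalue 1 of the parity $S=-i\exp(-i\pi J_z)$, which has dimension $D=J+\frac12$. Let $A$, $B$, and $Z$ be the restrictions of $J_x^2$, $J_y^2$, and $J_z$ to $\mathcal H$. The quarter turn in Eq. (2.1) conjugates $A$ into $B$.

Choose eigenvectors $|m\rangle$ of $J_x$ such that

$$\langle m+1|J_z|m\rangle=c_m=\tfrac12\sqrt{(J-m)(J+m+1)}.$$

Parity maps $|m\rangle$ to a multiple of $|-m\rangle$. Hence $f_m=(1+S)|m\rangle/\sqrt2$ is a unit vector in $\mathcal H$, and $f_{-m}$ equals $f_m$ up to a phase. Since $A$, $B$, and $Z$ commute with $S$, they act on the $f_m$ by the same formulas as on the $|m\rangle$. In particular, $A$ has the simple eigenvalues $\frac14+j(j-1)$, $j=1,\dots,D$.

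We call a Hermitian operator $X$ a *chain with weights* $w_1,\dots,w_{D-1}$ if the eigenvectors of $A$ can be ordered as $e_1,\dots,e_D$ so that:

- $X$ is tridiagonal, with $|\langle e_{j+1}|X|e_j\rangle|^2=w_j$;
- the differences $\omega_j$ between consecutive eigenvalues of $A$ have distinct, nonzero absolute values.

The operator $Z$ is a chain for the order $m=\frac12,\frac32,\dots,J$. The link from $f_{1/2}$ to $f_{-1/2}$ contributes only to the diagonal. Here $\omega_j=2j$ and

$$w_j=\tfrac14(D-j)(D+j)\ge\tfrac14j(D-j).\tag{2.2}$$

The operator $B$ is also a chain. Take the values $m\equiv-\frac12\pmod2$ in increasing order; each $|m|$ occurs once. The link from $m$ to $m+2$ has weight $c_m^2c_{m+1}^2$ and frequency $4(m+1)$. The frequencies have distinct absolute values because $m+1\equiv\frac12\pmod2$. For the $j$th link, $J+m+1$ is $2j-1$ or $2j$. With $\ell=D-j$, the number $16w_j$ is thus $(2j-1)(2j)(2\ell)(2\ell+1)$ or $(2j)(2j+1)(2\ell-1)(2\ell)$. In both cases

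$$w_j\ge\tfrac12j^2(D-j)^2.\tag{2.3}$$

## III. PERTURBED EVOLUTION

At each step, $U^+$ or $U^-$ is applied independently with probability $\frac12$. The two perturbations of Ref. [1] are

$$\text{twist:}\quad U^+=U_k,\quad U^-=U_{k+\epsilon};\qquad\qquad\text{turn:}\quad U^\pm=e^{\mp i\epsilon J_z}U_k.$$

We write $\mu_n$ for the ensemble of the $2^n$ vectors obtained from a unit vector $\psi_0\in\mathcal H$. We write $\mu_*$ for the uniform ensemble.

To study moments of order $t$, give the operators on $\mathcal H^{\otimes t}$ the Hilbert-Schmidt norm, and let $\Pi(U)$ denote conjugation by $U^{\otimes t}$. Let $\mathcal K$ be the orthogonal complement of the operators fixed by every $\Pi(U)$. On $\mathcal K$, one averaged step is

$$M=\tfrac12[\Pi(U^+)+\Pi(U^-)].$$

For an operator $X$ on $\mathcal H$, let $\mathbf X$ be the commutator with $X^{(1)}+\dots+X^{(t)}$, acting on $\mathcal K$. Then $\Pi(e^{-iX})=e^{-i\mathbf X}$. The eigenvalues of $\mathbf A$, $\mathbf B$, and $\mathbf Z$ are even integers, and

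$$\|\mathbf A\|=\|\mathbf B\|\le tD^2,\qquad\|\mathbf Z\|\le2tD.\tag{3.1}$$

Put $\Omega_\mu=E_\mu(|\psi\rangle\langle\psi|)^{\otimes t}$. The operator $\Omega_{\mu_*}$ is the projector onto the symmetric subspace divided by its dimension, and that dimension is at most $2^{D+t-1}$. The difference $\Omega_{\mu_n}-\Omega_{\mu_*}$ is supported on the same subspace. It equals $M^n$ applied to a vector of norm at most 1. Therefore

$$(1-\eta)\Omega_{\mu_*}\le\Omega_{\mu_n}\le(1+\eta)\Omega_{\mu_*},\qquad\eta=2^{D+t-1}\|M^n\|.\tag{3.2}$$

Partial traces give the same inequalities for all lower moments.

The distance of the parameters from resonance is measured by

$$\sigma(x,N)=\min_{1\le r\le N}|\sin rx|,$$

where $r$ runs over integers.

## IV. DISTRIBUTION OF VECTORS AND INFORMATION

We measure information and entropy in nats. An *observation* is any random variable $r$ correlated with the vector $\psi$. It leaves the system in the state $\rho_r=E[\,|\psi\rangle\langle\psi|\mid r\,]$, and its trade-off entropy is

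$$\bar H=-E\,\mathrm{Tr}\,\rho_r\ln\rho_r.$$

This includes the groupings of Ref. [1] and all measurements on an environment that records the history in orthogonal states [4].

The cost $\bar I$ of recording a discrete outcome is its Shannon entropy, which is at least the mutual information $I(r{:}\psi)$. We define the trade-off of an ensemble $\mu$ by

$$I_\mu(H)=\inf\{I(r{:}\psi):\bar H\le H\},\qquad0<H\le\ln D.$$

For a random vector, the squared overlap $u$ with a fixed vector has density $(D-1)(1-u)^{D-2}$. Put

$$F(y)=E_{\mu_*}e^{yu}={}_1F_1(1;D;y).$$

For $1/D\le\lambda<1$, define

$$i(\lambda)=\max_{y\ge0}[y\lambda-\ln F(y)],\qquad h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln\frac{1-\lambda}{D-1}.\tag{4.1}$$

Let $I_D(H)$ be the lower convex envelope of the curve $(h(\lambda),i(\lambda))$.

**Theorem 1.** *Let $D\ge2$.*

*(a) Every ensemble satisfies $I_\mu(H)\le I_D(H)$, with equality for $\mu=\mu_*$.*

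*(b) With $\beta_*=(D-1)/\ln D-1$,*

$$I_D(H)\ge\beta_*(\ln D-H).$$

*For fixed $0<x<1$ and $D\to\infty$,*

$$I_D(x\ln D)=[1+o(1)]\,D\ln(1/x).$$

*(c) For a finite ensemble, a random choice between two groupings achieves $\bar H\le H$ with*

$$\bar I\le I_D(H)+\ln[1+I_D(H)]+4.$$

The proof is in Appendix B. Its main step shows that an optimal conditional density operator has at most one eigenvalue above the others, which are all equal. The optimal conditional distributions are proportional to $e^{yu}$, rather than uniform within a sphere.

## V. ANALYTICAL RESULTS

**Theorem 2.** *For all $t\ge1$ and $n\ge0$, $\|M^n\|\le2e^{-\gamma n}$, where*

$$\gamma=\frac{\sigma(\epsilon/2J,tD^2)^2}{2^8t^2D^2}\qquad\text{(twist, any }k\text{)},$$

$$\gamma=\frac{\sigma(2\epsilon,tD)^2\,\sigma(k/2J,tD^2)^2}{2^{14}t^2D^2}\qquad\text{(turn)}.$$

We may assume $\gamma>0$. Let $P_X$ project onto the kernel of $\mathbf X$, and put $Q_X=1-P_X$. Both proofs rest on the following estimate, derived in Appendix A. For every eigenvector $v\in\mathcal K$ of $\mathbf A$,

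$$\|Q_Bv\|^2\ge g\|v\|^2,\qquad\|Q_Zv\|^2\ge g\|v\|^2,\qquad g=\frac1{16t^2D^2}.\tag{5.1}$$

We abbreviate $W=e^{-ik\mathbf A/2J}$ and $R=e^{-i\pi\mathbf Z/2}$.

### A. Twist perturbation

Put $\theta=\epsilon/2J$, $\sigma=\sigma(\theta,tD^2)$, and $G_X=\frac12(1+e^{-i\theta\mathbf X})$. Then $M=G_AWR$. Since $W$ commutes with $G_A$, and $RG_AR^{-1}=G_B$,

$$M^2=W\,G_AG_B\,RWR,\qquad\|M^2\|=\|G_AG_B\|.$$

The parameter $k$ has dropped out.

Equation (5.1) gives $\|P_BP_A\|^2\le1-g$. Any two orthogonal projectors obey $\|P_A+P_B\|\le1+\|P_BP_A\|$, so

$$Q_A+Q_B\ge g/2.$$

For $v\in\mathcal K$, let $v'=G_Bv$ and $v''=G_Av'$. Using Eq. (3.1) and $\|Q_Bv\|\ge\|Q_Bv'\|$, we find

$$\begin{aligned}\|v\|^2-\|v''\|^2&=\|\sin(\theta\mathbf B/2)v\|^2+\|\sin(\theta\mathbf A/2)v'\|^2\\&\ge\sigma^2\left(\|Q_Bv'\|^2+\|Q_Av'\|^2\right)\ge x\|v''\|^2,\end{aligned}$$

where $x=\sigma^2g/2<1$. Thus $\|M^2\|^2\le(1+x)^{-1}\le e^{-x/2}$. Iteration gives $\|M^n\|\le2e^{-xn/8}$, which is the first case of Theorem 2.

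### B. Turn perturbation

Now $M=\cos(\epsilon\mathbf Z)WR$. We show that a slowly decaying vector would have to stay near the kernel of $\mathbf Z$ under repeated twists, which Eq. (5.1) forbids.

Put $\sigma_1=\sigma(2\epsilon,tD)$, $\sigma_2=\sigma(k/2J,tD^2)$, and $m=\lceil2\pi/\sigma_2\rceil\le8/\sigma_2$. For a unit vector $v$, let $v_j=WRM^jv$ and $x_j=\|Q_Zv_j\|$. Adding the losses at successive steps gives

$$1-\|M^mv\|^2=\sum_{j=0}^{m-1}\|\sin(\epsilon\mathbf Z)v_j\|^2\ge\sigma_1^2\sum_{j=0}^{m-1}x_j^2.\tag{5.2}$$

We have $v_{j+1}=WR\cos(\epsilon\mathbf Z)v_j$. The operator $R\cos(\epsilon\mathbf Z)-1$ has norm at most 2 and vanishes on the kernel of $\mathbf Z$. Hence $\|v_j-W^jv_0\|\le2\sum_{l<j}x_l$. By the Cauchy-Schwarz inequality,

$$\|Q_ZW^jv_0\|^2\le4m\sum_{l=0}^{m-1}x_l^2,\qquad0\le j<m.\tag{5.3}$$

For a lower bound we use the Montgomery-Vaughan inequality [17]. If real numbers $\alpha_q$ are separated by at least $\Delta$ modulo 1, then

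$$\sum_{j=0}^{m-1}\Big|\sum_qz_qe^{2\pi ij\alpha_q}\Big|^2\ge(m-\Delta^{-1})\sum_q|z_q|^2.$$

Applied componentwise, it also holds for vectors $z_q$.

Decompose $v_0=\sum_qv^{(q)}$ into eigenvectors of $\mathbf A$ with distinct eigenvalues $q$. Two such eigenvalues differ by $2r$ with $1\le r\le tD^2$. The numbers $\alpha_q=-kq/(4\pi J)$ are therefore separated by $\Delta\ge\sigma_2/\pi\ge2/m$. Taking $z_q=Q_Zv^{(q)}$ and using Eq. (5.1), we obtain

$$\frac1m\sum_{j=0}^{m-1}\|Q_ZW^jv_0\|^2\ge\frac g2.\tag{5.4}$$

Equations (5.2)–(5.4) give $\|M^m\|^2\le1-\sigma_1^2g/(8m)$. Consequently

$$\|M^n\|\le2\exp\!\left(-\frac{\sigma_1^2g\,n}{16m^2}\right).$$

Inserting $m\le8/\sigma_2$ completes the proof of Theorem 2.

### C. Information needed to track the vectors

Fix an accuracy $0<\delta<1$, and set

$$b=\frac{2D}\delta\ln\frac{6D}{\delta^2},\qquad L=b\ln\!\left(1+\frac{2bD}\delta\right),\qquad t=\lceil8L\rceil.$$

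For fixed $\delta$, $t=O(D\ln^2D)$. With $\gamma>0$ taken from Theorem 2 at this $t$, define

$$n_0=\gamma^{-1}\left[(D+t)\ln2+\ln(4/\delta)\right].\tag{5.5}$$

**Theorem 3.** *For either perturbation, every initial vector, and every $n\ge n_0$, the following hold.*

*(a) All moments of $\mu_n$ up to order $t$ agree with those of random vectors to relative error $\delta/4$, in the sense of Eq. (3.2).*

*(b) For $\delta\le H\le\ln D$,*

$$I_D(H)-\delta\le I_{\mu_n}(H)\le I_D(H).$$

*(c) Every observation satisfies $I(r{:}\psi)\ge\beta_*(\ln D-\bar H)-\delta$.*

*(d) If $\sin^2\phi\ge\delta$, a ball of Hilbert-space angular radius $\phi$ contains at most a fraction $2e\sqrt D\,(\sin\phi)^{2(D-1)}$ of the $2^n$ vectors.*

Part (d) excludes the clustering that sampling could not rule out. Each group formed in Ref. [1] at resolution $\phi$ lies in such a ball. The information computed there therefore obeys

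$$\Delta I(\phi)\ge-2(D-1)\ln\sin\phi-\ln(2e\sqrt D),$$

whose leading term is the estimate made there for a large number of random vectors.

*Proof.* Part (a) follows from Theorem 2 and Eq. (3.2).

Write $\langle Y\rangle=\langle\psi|Y|\psi\rangle$, and suppose $0\le Y\le L$. Expand $e^{\langle Y\rangle}$ in powers. Part (a) controls the terms of order at most $t$. The remaining terms total at most

$$\sum_{s>t}(eL/s)^s\le e^{-t}\le\delta/4.$$

Since $E_{\mu_*}e^{\langle Y\rangle}\ge1$, it follows that

$$E_{\mu_n}e^{\langle Y\rangle}\le(1+\delta/2)\,E_{\mu_*}e^{\langle Y\rangle}.\tag{5.6}$$

For (d), take $Y=y|\chi\rangle\langle\chi|$, where $\chi$ is the center of the ball and $y=(D-1)/\sin^2\phi\le L$. Markov's inequality and Eq. (B4), with $\lambda=\cos^2\phi$, give the claim.

For (b) and (c), define

$$\Xi_\mu(\beta)=\sup_\rho E_\mu e^{\beta\langle\ln\rho\rangle},\qquad f(\beta)=\inf_\lambda[i(\lambda)+\beta h(\lambda)],$$

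where $\rho$ runs over invertible density operators. Appendix B proves that, for $\beta>0$,

$$I(r{:}\psi)+\beta\bar H\ge-\ln\Xi_\mu(\beta),\qquad\Xi_{\mu_*}(\beta)\le e^{-f(\beta)}.\tag{5.7}$$

Let $0<\beta\le b$ and $\tau=\delta/(2bD)$. The operator $Y=\beta\ln(1+\rho/\tau)$ lies between 0 and $L$. With the density operator $\rho'=(\rho+\tau)/(1+D\tau)$,

$$e^{\beta\langle\ln\rho\rangle}\le\tau^\beta e^{\langle Y\rangle}=(1+D\tau)^\beta e^{\beta\langle\ln\rho'\rangle}.$$

Equation (5.6) now gives $\Xi_{\mu_n}(\beta)\le e^\delta\,\Xi_{\mu_*}(\beta)$. Thus every observation of the top obeys

$$I(r{:}\psi)\ge f(\beta)-\beta\bar H-\delta,\qquad0<\beta\le b.\tag{5.8}$$

By Theorem 1(b), $f(\beta_*)\ge\beta_*\ln D$. Since $\beta_*\le b$, this proves (c).

The upper bound in (b) is Theorem 1(a). For the lower bound, take a supporting line of $I_D$ at $H$, with slope $-\beta\le0$. If $\beta=0$, then $I_D(H)=0$ and there is nothing to prove. Otherwise $f(\beta)\ge I_D(H)+\beta H$, so it suffices to check that $\beta\le b$.

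For $\lambda=1-u$ with $u=\delta^2/(6D)$,

$$h(\lambda)\le u\ln(eD/u)\le2\sqrt{uD/e}\le\delta/2.$$

Equation (B3) then gives $I_D(\delta/2)\le D\ln(6D/\delta^2)$. Because $H\ge\delta$, the supporting line satisfies $\beta\delta/2\le I_D(\delta/2)$. Hence $\beta\le b$. ∎

### D. Number of steps

Suppose $x/\pi$ is irrational with irrationality exponent at most $\nu$. This means that for each $\nu'>\nu$ there is a $c>0$ with $|x/\pi-p/r|\ge cr^{-\nu'}$ for all integers $p$ and $r\ge1$. For any positive integer $\ell$,

$$|\sin(rx/\ell)|\ge\frac{2r}\ell\min_p\left|\frac x\pi-\frac{p\ell}r\right|\ge\frac{2c}\ell\,r^{1-\nu'}.$$

Assume this condition for $x=\epsilon$ and, in the case of the turn, also for $x=k$. Since $2J$ is an integer, Eq. (5.5) yields, for fixed $\delta$,

$$n_0\le D^{6\nu+1+o(1)}\quad\text{(twist)},\qquad n_0\le D^{10\nu-3+o(1)}\quad\text{(turn)}.\tag{5.9}$$

The dependence on $1/\delta$ is also polynomial.

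Almost every real number has $\nu=2$, which gives the exponents 13 and 17. For nonzero rational parameters, $\nu$ is the irrationality exponent of $\pi$, which is less than 7.11 [18]. Thus Theorem 3 holds in polynomial time for the values $k=3$ and $\epsilon=0.03$ or $0.003$ of Ref. [1]. A recent preprint [19] shows that $\pi$ has exponent 2, giving 13 and 17 for these values too. Nothing else here depends on that preprint.

Some condition on the parameters is necessary. The twist perturbation has no effect if $\epsilon/2J$ is a multiple of $\pi$, and the turn perturbation conserves $J_z$ if $k=0$.

### E. The hypersensitivity parameter

Scott *et al.* [4] define a parameter $s$ as the reciprocal of the largest entropy reduction, in bits, available for one bit of recorded information. From a division of random vectors into two equal groups they obtained $s\approx\pi D\ln2$. For the top at $n\ge n_0$, with $\delta=1/\ln D$, the optimum over all observations is instead

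$$s=[1+o(1)]\frac D{\ln D}.\tag{5.10}$$

The lower bound follows from Theorem 3(c) with $\bar I=\ln2$.

For the upper bound, take $\lambda=1/\ln D$. Theorem 1(c) and Eq. (B3) provide an observation with $\bar H\le h(\lambda)$ and cost at most $[1+o(1)]D/\ln D$. The unobserved entropy is $\ln D-o(1)$ by Theorem 3(a), and

$$\ln D-h(\lambda)\ge\lambda[\ln(D\lambda)-1]=1-o(1).$$

Make this observation with probability $p=[1-o(1)](\ln2)(\ln D)/D$, and otherwise do nothing. For a suitable choice of the $o(1)$ term, the total cost, including the record of the choice, is at most $\ln2$. The entropy falls by at least $p[1-o(1)]$, which proves Eq. (5.10).

## VI. CONNECTION WITH STATISTICAL PHYSICS

In the accounting of Ref. [1], an entropy reduction $\Delta H$ increases the available work by $k_BT_0\Delta H$, while erasing the record costs $k_BT_0\bar I$. Theorem 3(c) shows that tracking the top causes a net loss of at least

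$$k_BT_0[(\beta_*-1)\Delta H-\delta].$$

For $D=512$, $\beta_*$ exceeds 80. This bound holds for every observation strategy. Halving the entropy takes about $D$ bits for large $D$, although the entire entropy is at most $\log_2D$ bits.

The same conclusions hold for a state centered on an elliptic fixed point. For the twist perturbation they hold even at $k=0$, where the unperturbed motion is a rotation. Hypersensitivity at late times therefore does not distinguish chaotic from regular motion in this model. Any such distinction must lie in how quickly it develops.

Our bounds do not resolve that rate. They make no use of classical chaos, and they do not prove the contrast seen at early times in Ref. [1], whose simulations are far shorter than $n_0$. We also do not expect the exponents in Eq. (5.9) to be optimal. A power of $D$ is unavoidable, however. The whole history contains only $n$ bits, so at least $[1-o(1)]D$ steps are needed to reach the random-vector trade-off.

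## APPENDIX A: CHAINS OF TWO-LEVEL ROTATIONS

In this appendix we prove Eq. (5.1). Let $X$ be a chain with weights $w_j$, and put $E_j=|e_{j+1}\rangle\langle e_j|$. The operators $E_j$ and $E_j^\dagger$ generate a subgroup $SU(2)_j$ acting on $e_j,e_{j+1}$. Let $Q_j$ project onto the orthogonal complement of its fixed vectors in $\mathcal K$.

Let $v$ be an eigenvector of $\mathbf A$. The operators $\mathbf E_j$ and $\mathbf E_j^\dagger$ shift its eigenvalue by $\omega_j$ and $-\omega_j$, while the diagonal part of $X$ leaves it unchanged. All these shifts are distinct. The corresponding terms of $\mathbf Xv$ are therefore orthogonal, and

$$\|\mathbf Xv\|^2\ge\sum_jw_j\left(\|\mathbf E_jv\|^2+\|\mathbf E_j^\dagger v\|^2\right)\ge\langle v,Kv\rangle,\qquad K=\sum_jw_jQ_j.\tag{A1}$$

For the second inequality, note that $\mathbf E_j\mathbf E_j^\dagger+\mathbf E_j^\dagger\mathbf E_j$ has eigenvalue $2[\ell(\ell+1)-m^2]$ at spin $\ell$ and weight $m$. This is at least 1 when $\ell>0$.

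We bound $K$ by the method of Ref. [14]. If $|j-l|\ge2$, then $Q_j$ and $Q_l$ commute, so $\langle Q_jz,Q_lz\rangle\ge0$ for every $z$.

Two adjacent subgroups generate $SU(3)$, and we use the following standard facts [20]. The irreducible representations of $SU(3)$ are the spherical harmonics of bidegree $(p,q)$ on the unit sphere of $\mathbb C^3$. In each, the stabilizer of a point fixes exactly one line, spanned by the zonal harmonic with that pole. Normalized zonal harmonics with orthogonal poles have overlap zero if $p\ne q$. If $p=q$, their overlap is the ratio of Jacobi polynomials

$$P_p^{(1,0)}(-1)/P_p^{(1,0)}(1)=(-1)^p/(p+1).$$

In every nontrivial irreducible representation, the two fixed lines thus have overlap at most $\frac12$ in modulus. On their span, $Q_j$ and $Q_{j+1}$ are rank-one projectors with the same overlap. On its orthogonal complement both are the identity, and in trivial representations both vanish. Summing over these orthogonal pieces with the Cauchy-Schwarz inequality gives

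$$\mathrm{Re}\,\langle Q_jz,Q_{j+1}z\rangle\ge-\tfrac12\|Q_jz\|\,\|Q_{j+1}z\|.$$

Put $a_j=w_j\|Q_jz\|$. Choose positive numbers $u_1,\dots,u_{D-1}$, with $u_0=u_D=0$. Since

$$2a_ja_{j+1}\le\frac{u_{j+1}}{u_j}a_j^2+\frac{u_j}{u_{j+1}}a_{j+1}^2,$$

we obtain

$$\|Kz\|^2\ge\sum_ja_j^2-\sum_ja_ja_{j+1}\ge\kappa\langle z,Kz\rangle,\qquad\kappa=\min_jw_j\frac{2u_j-u_{j-1}-u_{j+1}}{2u_j}.$$

The subgroups $SU(2)_j$ generate $SU(D)$, which fixes no nonzero vector of $\mathcal K$. Hence $K$ has no kernel, and $K\ge\kappa$.

For $X=Z$, take $u_j=j(D-j)$. Equation (2.2) gives $\kappa\ge\frac14$.

For $X=B$, take $u_j=u(j)$ with $u(x)=\sqrt{x(D-x)}$. The function $-u''=D^2/(4u^3)$ is convex, so Jensen's inequality gives

$$2u_j-u_{j-1}-u_{j+1}=\int_{-1}^1(1-|x|)[-u''(j+x)]\,dx\ge\frac{D^2}{4u_j^3}.$$

Equation (2.3) reads $w_j\ge u_j^4/2$, and hence $\kappa\ge D^2/16$.

Finally, $\|Q_Xv\|\ge\|\mathbf Xv\|/\|\mathbf X\|$. Combining this with Eqs. (A1) and (3.1) proves both inequalities in Eq. (5.1).

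## APPENDIX B: THE TRADE-OFF FOR RANDOM VECTORS

In this appendix we prove Theorem 1 and Eq. (5.7). Relative entropy is denoted by $\mathcal D$.

**Upper bound.** Given $\lambda$, choose $y\ge0$ with $F'(y)/F(y)=\lambda$. Given $\psi$, draw a vector $\chi$ with density $e^{y|\langle\chi|\psi\rangle|^2}/F(y)$ relative to $\mu_*$. This conditional law has relative entropy $i(\lambda)$ from $\mu_*$, for every $\psi$. Hence $I(\chi{:}\psi)\le i(\lambda)$ for any ensemble.

Let $\zeta_\chi$ be the density operator with eigenvalue $\lambda$ on $\chi$ and $(1-\lambda)/(D-1)$ on its orthogonal complement. Since $E|\langle\chi|\psi\rangle|^2=\lambda$, Klein's inequality gives

$$\bar H\le-E\langle\psi|\ln\zeta_\chi|\psi\rangle=h(\lambda).$$

Choosing at random between two values of $\lambda$ proves $I_\mu\le I_D$.

**Lower bound.** Let $\mu^r$ be the distribution of $\psi$ given $r$. For invertible $\rho$, the Gibbs variational inequality gives

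$$\mathcal D(\mu^r\|\mu)\ge\beta\,\mathrm{Tr}\,\rho_r\ln\rho-\ln\Xi_\mu(\beta).$$

Let $\rho$ tend to $\rho_r$ along a mixture with the maximally mixed state, and average over $r$. This proves the first part of Eq. (5.7).

To find $\Xi_{\mu_*}$, diagonalize $\rho$, with eigenvalues $p_j$. The squared amplitudes $x_j$ of a random vector are uniform on the simplex. The function $E\prod_jp_j^{\beta x_j}$ tends to zero as any $p_j$ tends to zero, so it has an interior maximum. Writing $p_j\propto e^{a_j/\beta}$, we must maximize

$$\Phi(a)=\ln N(a)-\beta\ln\sum_je^{a_j/\beta},\qquad N(a)=E\,e^{a\cdot x}.$$

Let $(x_0',\dots,x_D')$ be uniform on the simplex with one more vertex, and define

$$\Gamma_a(y)=\frac1D\,E\exp\Big(yx_0'+\sum_{j=1}^Da_jx_j'\Big).$$

Merging $x_0'$ into $x_j'$ produces the density $Dx_j$ relative to the uniform law on the original simplex. Therefore $\partial_jN=\Gamma_a(a_j)$, and the conditions for a maximum include

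$$\Gamma_a(a_j)/N=p_j,\qquad j=1,\dots,D.\tag{B1}$$

The function $\ln\Gamma_a(y)-y/\beta$ is strictly convex, and by Eq. (B1) it takes the same value at all the $a_j$. The $a_j$ thus have at most two distinct values. If there are two, the derivative is positive at the larger value $y_+$:

$$\Gamma_a'(y_+)>\Gamma_a(y_+)/\beta.$$

Suppose $y_+$ occurs twice, say at $j=1,2$. Replace $a_1$ and $a_2$ by $y_++\xi$ and $y_+-\xi$. Then

$$\frac{d\Phi}{d\xi}=\frac{2\xi}N\left[\Gamma_a'(y_+)-\frac{\Gamma_a(y_+)}\beta\right]+o(\xi).\tag{B2}$$

This is positive for small $\xi>0$, contradicting maximality. After relabeling, the maximum therefore has $a_1\ge a_2=\dots=a_D$.

The distribution $\mu'$ with density proportional to $e^{\beta\langle\ln\rho\rangle}$ is now proportional to $e^{yx_1}$, with $y=a_1-a_2\ge0$. Equation (B1) says that its average density operator is $\rho$. With $\lambda=p_1=F'(y)/F(y)$, it follows that

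$$i(\lambda)=\mathcal D(\mu'\|\mu_*)=-\beta h(\lambda)-\ln\Xi_{\mu_*}(\beta).$$

This proves the second part of Eq. (5.7). Applying Eq. (5.7) to the supporting lines of $I_D$ gives $I_{\mu_*}\ge I_D$, which completes Theorem 1(a).

**Estimates.** The event $u\ge\lambda$ has probability $(1-\lambda)^{D-1}$. Thus $F(y)\ge e^{y\lambda}(1-\lambda)^{D-1}$, and

$$i(\lambda)\le-(D-1)\ln(1-\lambda).\tag{B3}$$

Extending the integral for $F$ over all positive values of $1-u$ gives $F(y)\le(D-1)!\,e^yy^{-(D-1)}$. Stirling's bound then yields

$$e^{-y\lambda}F(y)\le e\sqrt D\,(1-\lambda)^{D-1}\qquad\text{at }y=\frac{D-1}{1-\lambda}.\tag{B4}$$

Also, $h(\lambda)-(1-\lambda)\ln(D-1)$ lies between 0 and $\ln2$. For $D\ge3$ and $H>\ln2$, these estimates give

$$(D-1)\ln\frac{\ln(D-1)}H-\ln(e\sqrt D)\le I_D(H)\le(D-1)\ln\frac{\ln(D-1)}{H-\ln2}.$$

The lower bound passes to the envelope because it is convex in $H$ and lies below the whole curve. This proves the asymptotic formula in Theorem 1(b).

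For the linear bound, the power series of $F$ gives $F(y)\le(1-y/D)^{-1}$ for $0\le y<D$. Taking $y=D-1/\lambda$ and writing $x=D\lambda$, we obtain

$$i(\lambda)\ge\ell(x)\equiv x-1-\ln x.$$

Put $d(x)=\ln D-h(x/D)$. Both $d$ and $\ell$ vanish at $x=1$, together with their first derivatives. The ratio $d''/\ell''=x/(D-x)$ is increasing. Two applications of the monotone form of l'Hôpital's rule show that $d/\ell$ is increasing. Hence

$$d(x)/\ell(x)\le d(D)/\ell(D)=1/\beta_*.$$

The curve, and therefore its envelope, lies above the line $\beta_*(\ln D-H)$. This completes Theorem 1(b).

**Groupings.** We use the strong functional representation lemma [21]. Any random variable $r$ having mutual information $I$ with a source can be written as a function of the source and an independent seed. The entropy of $r$ given the seed is at most $I+\log_2(I+1)+4$, with all quantities in bits.

Apply this to the observations constructed for the upper bound. Each seed defines a grouping of the finite ensemble. By concavity of the von Neumann entropy, revealing the seed does not increase $\bar H$. The averaged pair $(\bar I,\bar H)$ lies in the convex hull of the finitely many pairs belonging to groupings. A boundary point of this polygon, and hence a mixture of two groupings, does at least as well in both coordinates. Recording which grouping was used costs at most one bit. Conversion to nats gives Theorem 1(c).
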